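\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\fp}{\mathbb F}
\newcommand{\bd}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\lasu}{\mathfrak L}
\newcommand{\lib}{\mathbb L_\infty}
\newcommand{\asu}{\mathscr A}
\newcommand{\bsu}{\mathscr B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mc}{MC}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Lazard denominators, Maurer--Cartan elements\\
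and realizations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, the realization of a complete differential graded Lie algebra is isomorphic to its nerve and is a deformation retract of its Maurer--Cartan space. We extend this theorem to the integers. The result applies to $L_\infty$-algebras of class less than $p$ in characteristic $p$, and to balls of uniform radius in $p$-adic Banach $L_\infty$-algebras, which need not be nilpotent. It rests on a cosimplicial model of the simplices whose denominators do not depend on the dimension. These denominators are optimal at the prime $2$, and optimal at an odd prime $p$ for brackets of length less than $p^p$.
\end{abstract}

\section*{Introduction}

A complete differential graded Lie algebra (cDGL) $\g$ is realized as a simplicial set by mapping into it a cosimplicial cDGL which is free on the chains of the standard simplices \cite{BFMT0}. Buijs, F\'elix, Murillo and Tanr\'e proved in \cite[Theorems 0.1 and 0.2]{BFMT} that this realization is isomorphic to Getzler's nerve \cite{Ge} and is a strong deformation retract of Hinich's space $\mc(\asu_\bullet\cotimes\g)$ \cite{Hi}, where $\asu_\bullet$ denotes polynomial forms. See also \cite{Ba,RN}. Since then, Robert-Nicoud and Vallette have represented the nerve of complete $L_\infty$-algebras \cite{RNV}, Getzler has constructed a natural retraction for curved $L_\infty$-algebras \cite{Ge2}, and Campos and Fuentes have developed curved Lie models \cite{CF}.

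All of these results need characteristic zero. The models are obtained by integrating forms, and the integral $\int_{\Delta^n}t_0\,\omega_{0\dots n}=1/(n+1)$ of a product of Whitney forms already puts every prime in the denominators of the quadratic part of the differential. Ordinary Lie algebras need much less. Lazard integrated those of class less than $p$ in characteristic $p$ \cite{La1}, as well as $p$-adic balls of radius less than $p^{-1/(p-1)}$ \cite{La2}. In this paper we show that the comparison theorem holds with almost exactly Lazard's denominators.

For $j\ge0$ let $N_j=\prod_pp^{\nu_p(j)}$, where $\nu_2(j)=j$ and, for an odd prime $p$,
$$
\nu_p(j)=\Big\lfloor\frac j{p-1}\Big\rfloor+\sum_{a\ge p}\Big(\Big\lfloor\frac j{p^a-1}\Big\rfloor+\Big\lfloor\frac j{2p^a-1}\Big\rfloor\Big).
$$
The sequence begins $1,2,12,24,720,1440$, and $N_iN_j$ divides $N_{i+j}$. The slope $\lambda_p=\lim_j\nu_p(j)/j$ satisfies $\nu_p(j)\le\lambda_pj$, and
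$$
\lambda_2=1,\qquad \lambda_p<\frac1{p-1}+\frac3{p^p}\quad\text{for $p$ odd.}
$$
We work over the graded ring
$$
\Lambda=\bigoplus_{j\ge0}\Lambda_j\subset\bq[h],\qquad \Lambda_j=\bz\,\frac{h^j}{N_j}.
$$
An \emph{algebra of Lazard type} is a complete weight graded $L_\infty$-algebra $L$ over $\Lambda$ (Definition \ref{lazard}). One should think of its weight one part $L^{(1)}$ as an $L_\infty$-algebra in which brackets of length $k$ can be divided by $N_{k-1}$. Torsion is allowed, and there is no bound on degrees or ranks. We use the shifted grading, in which Maurer--Cartan elements have degree $0$.

\begin{theorem}\label{principal}
There exist a cosimplicial algebra of Lazard type $\lasu_\bullet$, free on the integral chains of $\Delta^\bullet$, and a simplicial commutative differential graded $\Lambda$-algebra without unit $\bsu_\bullet$, with a contraction onto $C^*(\Delta^\bullet;\Lambda)$ whose homotopy we denote by $K$, such that the following holds for every algebra of Lazard type $L$.
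\begin{enumerate}
\item[(i)] The realization $\langle L\rangle=\Hom(\lasu_\bullet,L)$ is naturally isomorphic to the nerve
$$\gamma_\bullet(L)=\{x\in\mc(\bsu_\bullet\cotimes L),\ Kx=0\}.$$
\item[(ii)] Both $\langle L\rangle$ and $\mc(\bsu_\bullet\cotimes L)$ are Kan complexes. The first is a strong deformation retract of the second, through an explicit homotopy which is natural in $L$.
\item[(iii)] For $n\ge1$ there is a natural isomorphism $\pi_n(\langle L\rangle,0)\cong H_n(L^{(1)})$, where $H_1$ carries the Baker--Campbell--Hausdorff product.
\item[(iv)] If $L$ comes from a complete filtered $L_\infty$-algebra $\g$ over $\bq$, then $\langle L\rangle$ is naturally isomorphic to Getzler's nerve of $\g$, and {\rm(ii)} also holds with $\mc(\asu_\bullet\cotimes\g)$ in place of $\mc(\bsu_\bullet\cotimes L)$.
\end{enumerate}
\end{theorem}

For a cDGL in characteristic zero this gives back the theorems of \cite{BFMT}. The new cases include the following (see Example \ref{ejemplos}).

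\begin{corollary}\label{corolario}
Each of the following is $L^{(1)}$ for a functorial algebra of Lazard type $L$, and so has a realization satisfying {\rm(i)--(iii)}:
\begin{enumerate}
\item[(1)] an $L_\infty$-algebra over $\bz[1/c!]$ which is nilpotent of class at most $c$;
\item[(2)] any $p$-adically complete $L_\infty$-algebra, for instance one over $\bz/p^m$, with $\ell_k$ replaced by $\mathbf p^{k-1}\ell_k$, where $\mathbf p=p$ for $p$ odd and $\mathbf p=4$ for $p=2$;
\item[(3)] the ball of radius $r<p^{-\lambda_p}$ in a Banach $L_\infty$-algebra over $\bq_p$ with $\|\ell_k\|\le1$ for all $k$.
\end{enumerate}
\end{corollary}

The main step is an integrality statement which is uniform in the simplicial dimension. By a \emph{rational model} of the simplices we mean a differential $d=\sum_{k\ge1}d_k$ on the complete free $L_\infty$-algebra, or Lie algebra, on the rational chains of $\Delta^\bullet$, such that $d$ commutes with the cosimplicial operators induced from chains, $d_1$ is the simplicial boundary on generators, and vertices are Maurer--Cartan elements. Here $d_k$ sends generators to brackets of length $k$. The models of \cite[\S2]{BFMT} and \cite[\S2]{RNV} are of this kind.

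\begin{theorem}\label{denominadores}
Every rational model is cosimplicially isomorphic to one in which $N_{k-1}d_k$ has integer coefficients, for all $k$ and on all simplices.

Conversely, suppose that $M_{k-1}d_k$ has integer coefficients for all $k$ in some rational model, where the $M_j$ are positive integers with $M_iM_j\mid M_{i+j}$. Then $p^{\lfloor j/(p-1)\rfloor}$ divides $M_j$ for every prime $p$.
\end{theorem}

Thus the power of $2$ in $N_{k-1}$ is optimal for all $k$, and the power of an odd prime $p$ is optimal for $k<p^p$. We do not know whether the further factors are necessary. We also do not treat curvature, and we compute homotopy groups only at the base point $0$, which is the only vertex when $L$ is positively graded.

Away from characteristic zero, integration has been studied for other structures: $A_\infty$-algebras \cite{KW}, pre-Lie algebras with divided powers \cite{Ve}, and the partition Lie algebras of \cite{BM}. The last case, due to Roca i Lucio \cite{RL}, is the closest to ours, and we borrow from it the use of the Barratt--Eccles operad to write the Maurer--Cartan equation on cochains. There the additional operations are part of the data, whereas here they have to be built out of ordinary brackets. Inverting more primes as brackets get longer is the principle of tame homotopy theory \cite{Dw,CP}. Obstruction groups built from Lie representations of symmetric groups go back to Robinson \cite{Ro}. We control ours through the Arone--Mahowald computation of the Goodwillie layers of spheres.

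Section \ref{prelim} fixes notation and states the results we quote. Section \ref{modelo} constructs $\lasu_\bullet$ and proves Theorem \ref{denominadores}. Theorem \ref{principal} is proved in Section \ref{realizacion}.

\section{Preliminaries}\label{prelim}

Complexes are homologically graded, so that cochains of dimension $n$ have degree $-n$. Signs follow the Koszul rule, and products and completions are taken in each degree. We write $V^n$ for the normalized integral chains of $\Delta^n$, and $C^*(X)$ for the normalized integral cochains of $X$. For a graded module $M$, $S(M)=\bigoplus S^k(M)$ is the free graded commutative algebra in which odd elements square to zero. It is a free module when $M$ is.

An \emph{$L_\infty$-algebra} over a commutative ring is a graded module $L$ with maps $\ell_k\colon S^k(L)\to L$ of degree $-1$, $k\ge1$, such that
\begin{equation}\label{jacobi}
\sum_{\emptyset\ne I\subset\{1,\dots,m\}}\pm\,\ell_{m-|I|+1}\big(\ell_{|I|}(x_I),x_{I^c}\big)=0,\qquad m\ge1.
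\end{equation}
The suspension of a DGL is an $L_\infty$-algebra with $\ell_k=0$ for $k\ge3$. Morphisms are strict. A \emph{derivation} is a derivation for all the $\ell_k$ with $k\ge2$. Adding a derivation of degree $-1$ to $\ell_1$ does not affect (\ref{jacobi}) for $m\ge2$.

Let $V$ be a complex of free abelian groups. The free $L_\infty$-algebra $\lib(V)=\bigoplus_{k\ge1}\lib^k(V)$ is graded by \emph{length}, the number of letters from $V$. It is described recursively by
\begin{equation}\label{libre}
\lib(V)=V\oplus\ell\big(S^{\ge2}\lib(V)\big),\qquad \ell=\textstyle\sum_{k\ge2}\ell_k\ \text{ injective}.
\end{equation}
It is thus the lattice spanned by iterated brackets in the free $L_\infty$-algebra over $\bq$ on $V\otimes\bq$. Its differential, determined by (\ref{jacobi}), preserves length and is denoted by $\partial$. As a graded group, $\lib(V)$ is a functor of the graded group $V$.

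\begin{definition}\label{lazard}
An \emph{algebra of Lazard type} is an $L_\infty$-algebra $L$ over $\Lambda$ together with:
\begin{enumerate}
\item[(1)] a second grading $L=\bigoplus_{w\in\bz}L^{(w)}$, the \emph{weight}, which is additive under each $\ell_k$ and which $\Lambda_j$ lowers by $j$;
\item[(2)] a filtration by bigraded ideals $L=G^0\supset G^1\supset\cdots$, with $\Lambda_iG^j\subset G^{i+j}$, such that $L=\varprojlim L/G^j$ in each degree and weight.
\end{enumerate}
Morphisms preserve weight and filtration. We regard $L^{(1)}$ as an $L_\infty$-algebra with brackets $h^{k-1}\ell_k$.
\end{definition}

\begin{example}\label{ejemplos}
In each case take $G^j=\Lambda_{\ge j}L$. The last three cases reduce Corollary \ref{corolario} to Theorem \ref{principal}.

(0) Let $\g$ be an $L_\infty$-algebra over $\bq$ with a complete filtration $\g=F^1\supset F^2\supset\cdots$ such that $\ell_k(F^{w_1},\dots,F^{w_k})\subset F^{w_1+\dots+w_k}$. A cDGL with its lower central series is an example. Put $L^{(w)}=F^{\max(w,1)}$ and let $h$ act by inclusion.

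(1) Let $\g$ be defined over $\bz[1/c!]$, let $F^w$ be spanned by the iterated brackets with at least $w$ arguments, and suppose $F^{c+1}=0$. The formula in (0) defines an algebra $L'$ over $\bz[h]$, and we put $L=\Lambda\otimes_{\bz[h]}L'$. It is complete because it has no weight above $c$. Only the $\Lambda_j$ with $j<c$ contribute to $L^{(1)}$, and for these $N_j$ is a unit of $\bz[1/c!]$. Hence $L^{(1)}=\g$.

(2) Let $\g$ be $p$-adically complete. Put $L^{(w)}=\g$ for all $w$, and let $h^j/N_j$ act as $\mathbf p^j/N_j$. These numbers lie in $\bz_p$ and tend to $0$, since $\lambda_p<v_p(\mathbf p)$.

(3) Let $\g$ be an ultrametric Banach space over $\bq_p$ in each degree, with $\|\ell_k\|\le1$, and let $0<r<p^{-\lambda_p}$. Let $L^{(w)}$ be the closed ball of radius $r^w$, and let $h^j/N_j$ act as $1/N_j$. In weight $w$, $G^j$ lies between the balls of radii $r^{w+j}$ and $r^w(rp^{\lambda_p})^j$, so $L$ is complete.
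\end{example}

Let $\cL$ be the differential graded operad over $\bz$ freely generated by symmetric operations $\ell_k$, $k\ge2$, with differential given by (\ref{jacobi}). The complex $\cL(k)$ has a basis of rooted trees with $k$ labelled leaves. A tree with $r$ vertices has degree $-r$, and $1\le r\le k-1$ if $k\ge2$.

Let $\cE$ be the Barratt--Eccles operad, so that $\cE(k)$ is a free resolution of the trivial $\Sigma_k$-module $\bz$. By \cite[Theorem 2.1.1]{BF}, $C^*(X)$ is an $\cE$-algebra, naturally in $X$, and an element $\mu\in\cE(2)_0$ acts as the cup product. Thus the aritywise tensor product $\cE\otimes\cL$ acts on $C^*(X)\otimes L$ for any $L_\infty$-algebra $L$. Put
$$
\cP_k=\big(\cE(k)\otimes\cL(k)\big)_{\Sigma_k}.
$$
This is a complex of free abelian groups, whose differential we also write $\partial$. The formula $\alpha\star\beta=\sum_i\alpha\circ_i\beta$ defines chain maps $\cP_k\otimes\cP_l\to\cP_{k+l-1}$. By the operad axioms the associator of $\star$ is graded symmetric in its last two arguments. In particular, $(\beta\star\beta)\star\beta=\beta\star(\beta\star\beta)$ when $\beta$ is odd.

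For $\alpha\in\cP_k$ and $x,y\in C^*(X)\otimes L$ with $x$ of degree $0$, the elements
$$
\alpha(x)=\alpha(x,\dots,x),\qquad \alpha(x;y)=\sum_i\alpha(x,\dots,\underset{i}{y},\dots,x)
$$
are well defined, and $(\alpha\star\beta)(x)=\alpha\big(x;\beta(x)\big)$.

The complex $\cL(k)$ is the cellular chain complex of the $k$-th Goodwillie derivative $\partial_k$ of the identity, which is equivalent to a wedge of spheres of dimension $1-k$ (see \cite{Ch} and \cite[\S1]{Kj}). Write $\bd_k(X)=(\partial_k\wedge X^{\wedge k})_{h\Sigma_k}$. As $\Sigma_k$ acts trivially on the homology of $(S^2)^{\wedge k}$, the homotopy orbit spectral sequences give
\begin{equation}\label{capas}
H_m(\cP_k)\cong H_{m+k-1}\big(\Sigma_k;H_{1-k}(\partial_k)\big)\cong H_{m+2k}\big(\bd_k(S^2)\big),
\end{equation}
and likewise with $\fp_p$ coefficients. We use the following known facts.

\begin{theorem}[Arone--Mahowald, Arone--Dwyer]\label{AM}
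Work at a prime $p$, and let $a,b\ge1$.
\begin{enumerate}
\item[(1)] If $p=2$, then $\bd_k(S^2)$ is trivial unless $k$ is a power of $2$. The mod $2$ homology of $\bd_{2^a}(S^2)$ has a basis indexed by the sequences $(i_1,\dots,i_a)$ with $i_a\ge2$ and $i_r\ge2i_{r+1}+1$, in degree $2+\sum(i_r-1)$.
\item[(2)] If $p$ is odd, then $\bd_k(S^{2b-1})$ is trivial unless $k$ is a power of $p$. The mod $p$ homology of $\bd_{p^a}(S^{2b-1})$ has a basis indexed by the sequences $(\epsilon_1,s_1,\dots,\epsilon_a,s_a)$ with $\epsilon_r\in\{0,1\}$, $s_a\ge b$ and $s_r>ps_{r+1}-\epsilon_{r+1}$, in degree $2b-1+\sum\big(2(p-1)s_r-\epsilon_r-1\big)$.
\item[(3)] Up to suspension, $\bd_{p^a}(S^{2b-1})$ is a retract of the Thom spectrum of a vector bundle over $B(\bz/p)^a$.
\item[(4)] If $p$ is odd, then $\bd_k(S^2)\simeq\Sigma\bd_k(S^1)$ for $k$ odd, and $\bd_k(S^2)\simeq\bd_{k/2}(S^3)$ for $k$ even.
\end{enumerate}
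\end{theorem}

For (1), (2) and (4) see \cite[\S3 and \S4]{AM}, and also \cite[Introduction and \S1.5]{Be} for $p=2$ and \cite[\S3]{Kj} for $p$ odd. Statement (3) is the identification of the layer with a Steinberg summand \cite{AD}.

\section{The cosimplicial algebra $\lasu_\bullet$ and its denominators}\label{modelo}

The differentials of all the $\lasu_n$ come from a single sequence of operations.

\begin{theorem}\label{alfa}
There are elements $\alpha_k\in\frac1{N_{k-1}}\cP_k$ of degree $-1$, for $k\ge2$, such that $\alpha_2=\frac12\,\mu\otimes\ell_2$ and the sum $\alpha=\sum_k\alpha_k$ satisfies $\partial\alpha+\alpha\star\alpha=0$.
\end{theorem}

The obstructions lie in the groups $H_{-2}(\cP_k)$, and very few of these are nonzero.

\begin{lemma}\label{obstruccion}
For $k\ge3$ the group $H_{-2}(\cP_k)$ is finite of odd order. For $p$ odd its $p$-primary part is killed by $p$, and it vanishes unless $k=p$ or $k\in\{p^a,2p^a\}$ with $a\ge p$.
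\end{lemma}

\begin{proof}
By (\ref{capas}), $H_m(\cP_k)$ is finitely generated, and it is finite for $m>1-k$. Also $H_{-2}(\cP_3)=\bz/3$, because $-\partial\ell_3$ is the sum of the three binary trees, which $\Sigma_3$ permutes. This proves finiteness. The $p$-primary part therefore vanishes whenever $H_{-2}(\cP_k;\fp_p)=0$.

Let $p=2$. By Theorem \ref{AM}(1) we may take $k=2^a$. An indexing sequence has $i_r\ge3\cdot2^{a-r}-1$, so its degree is at least $3k-1-2a$. Since $2^a\ge2a$, this exceeds $2k-2$. Hence $H_{-2}(\cP_k;\fp_2)=0$.

Let $p$ be odd. By Theorem \ref{AM}(2) and (4) we may take $k=bp^a$ with $b\in\{1,2\}$ and $a\ge1$, and then $\bd_k(S^2)\simeq\Sigma^{2-b}\bd_{p^a}(S^{2b-1})$. Vector bundles over $B(\bz/p)^a$ are orientable, and the torsion of $H_*(B(\bz/p)^a;\bz)$ is killed by $p$. So Theorem \ref{AM}(3) gives the bound on the exponent.

Given an indexing sequence, put $t_r=s_r-bp^{a-r}$. The conditions become $t_a\ge0$ and $t_r>pt_{r+1}-\epsilon_{r+1}$, so that all $t_r\ge0$. With $T=\sum t_r$ and $E=\sum\epsilon_r\le a$, the corresponding class in $H_*(\cP_k;\fp_p)$ has degree
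$$
2(p-1)T-a-E-b+1.
$$
This equals $-2$ exactly when $a+E+b=2(p-1)T+3$. If $T\ge1$ we get $2a+2\ge2p+1$, that is, $a\ge p$. If $T=0$, then $\epsilon_2=\dots=\epsilon_a=1$, so $3\ge2a$ and $a=1$.

It remains to exclude $k=2p$. In that case the mod $p$ homology of $\cP_k$ vanishes below degree $-3$, and it is one-dimensional in degrees $-3$ and $-2$. Hence the finite group $H_{-3}(\cP_k)$ has $p$-torsion. By universal coefficients this torsion accounts for the class in degree $-2$, and so $H_{-2}(\cP_k)\otimes\fp_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alfa}]
The element $\alpha_2$ is a cycle, and $N_1=2$. Let $k\ge3$ and assume that $\beta=\alpha_2+\dots+\alpha_{k-1}$ has been chosen so that $o=\partial\beta+\beta\star\beta$ has no component of arity less than $k$. We have
$$
\partial o=\partial\beta\star\beta-\beta\star\partial\beta=o\star\beta-\beta\star o,
$$
which has no component of arity $k$. Therefore
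$$
o_k=\sum_{i+j=k-1,\ i,j\ge1}\alpha_{i+1}\star\alpha_{j+1}
$$
is a cycle of degree $-2$ in $\cP_k\otimes\bq$.

Let $e$ be the exponent of $H_{-2}(\cP_k)$. We claim that $eN_iN_j$ divides $N_{k-1}$ for the pairs $i,j$ in this sum. Each summand in the definition of $\nu_p$ is superadditive. By Lemma \ref{obstruccion}, $e$ is squarefree, and if $p\mid e$ then one of these summands is $\lfloor\,\cdot\,/(k-1)\rfloor$. That summand vanishes at $i$ and $j$ and equals $1$ at $k-1$, which proves the claim.

Hence $(N_{k-1}/e)\,o_k$ is an integral cycle, and $N_{k-1}o_k=\partial y$ for some $y\in\cP_k$. Put $\alpha_k=-y/N_{k-1}$.
\end{proof}

Fix such a sequence and write $\alpha_h=\sum_kh^{k-1}\alpha_k$. Its $k$-th term lies in $\Lambda_{k-1}\otimes\cP_k$, and $\partial\alpha_h+\alpha_h\star\alpha_h=0$. If $L$ is of Lazard type and $x\in C^*(\Delta^n)\otimes L^{(1)}$ has degree $0$, the series $\alpha_h(x)$ converges in $C^*(\Delta^n)\otimes L^{(1)}$. Define
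\begin{equation}\label{completado}
\lasu_n^{(w)}=\prod_{j\ge0}\Lambda_j\otimes\lib^{w+j}(V^n),
\end{equation}
with $G^i$ the product of the factors with $j\ge i$. Let $\xi\in C^*(\Delta^n)\otimes V^n$ be the cycle corresponding to the identity of $V^n$. Let $\delta$ be the continuous $\Lambda$-linear derivation of $\lasu_n$ determined by
$$
(\id\otimes\delta)\xi=-\alpha_h(\xi).
$$

\begin{theorem}\label{representa}
With $\ell_1=d=\partial+\delta$, the $\lasu_n$ form a cosimplicial algebra of Lazard type. For every $L$ of Lazard type, restriction to generators identifies $\langle L\rangle_n$ with the set of $x\in C^*(\Delta^n)\otimes L^{(1)}$ of degree $0$ such that
\begin{equation}\label{ecuacion}
Dx+\alpha_h(x)=0,
\end{equation}
where $D$ is the total differential. For $n=0$ this is the Maurer--Cartan equation $\sum_{k\ge1}\frac{h^{k-1}}{k!}\ell_k(x,\dots,x)=0$.
\end{theorem}

\begin{proof}
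Since $\delta$ is a derivation, only $d^2=0$ has to be checked. By (\ref{jacobi}), $d^2=[\partial,\delta]+\delta^2$ is a derivation, so it suffices to evaluate it on $\xi$. Write $\partial$ also for the total differential of $C^*(\Delta^n)\otimes(\lasu_n,\partial)$, and $\delta$ for $\id\otimes\delta$. As $\partial\xi=0$ and $\alpha_h$ is odd,
$$
[\partial,\delta]\xi=-(\partial\alpha_h)(\xi),\qquad
\delta^2\xi=\alpha_h(\xi;\delta\xi)=-(\alpha_h\star\alpha_h)(\xi).
$$
The sum is zero. The naturality of the action of $\cE$ shows that $\delta$ commutes with the cosimplicial operators.

By (\ref{libre}) and completeness, a graded map $V^n\to L^{(1)}$ extends uniquely to a filtered $\Lambda$-linear map $f\colon\lasu_n\to L$ which preserves weight and the $\ell_k$ with $k\ge2$. By (\ref{jacobi}) and induction on length, $f$ commutes with $\ell_1$ as soon as it does so on $V^n$. For $x=(\id\otimes f)\xi$ this condition reads $Dx=(\id\otimes f)\delta\xi=-\alpha_h(x)$.

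Finally let $v$ generate $V^0$. For degree reasons $dv=-\sum_{k\ge2}c_kh^{k-1}\ell_k(v,\dots,v)$, with $c_2=1/2$. For $k\ge3$ we have $\partial\ell_k(v,\dots,v)\ne0$, so the equation $d^2v=0$ determines $c_k$ from its predecessors. By (\ref{jacobi}), $c_k=1/k!$ is a solution.
\end{proof}

Setting $h=1$ we obtain a rational model of the simplices. The next lemma compares it with the known ones. For Lie algebras it is a form of \cite[Theorem 2.8]{BFMT0}.

\begin{lemma}\label{unicidad}
Any two rational models, both $L_\infty$ or both Lie, are related by a cosimplicial isomorphism which fixes the vertices and is the identity modulo brackets.
\end{lemma}

\begin{proof}
Suppose that $d$ and $d'$ agree in lengths less than $k$, where $k\ge2$. Let $M^n$ be the length $k$ part of the free algebra on $V^n\otimes\bq$, with differential $\partial$. The equations $d^2=d'^2=0$ show that $d_k-d'_k$ is a cycle in the complex $Z$ of cosimplicial graded maps $V^\bullet\to M^\bullet$ which vanish on $V^0$.

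Evaluation on top simplices identifies $Z$ with the product total complex of the conormalized parts $\overline M{}^n\subset M^n$, $n\ge1$. Over $\bq$ the cosimplicial vector space $H(M^\bullet)$ is constant, so each of these $\overline M{}^n$ is acyclic. Thus $Z$ is the limit of a tower of surjections between acyclic complexes, and is acyclic.

Write $d_k-d'_k=[\partial,\phi]$ with $\phi\in Z$, and let $g$ be the automorphism given on generators by $v\mapsto v+\phi v$. Then $gdg^{-1}$ is a rational model which agrees with $d'$ in lengths up to $k$. The composite of these automorphisms, over all $k$, converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{denominadores}]
In the model of Theorem \ref{representa} with $h=1$, $N_{k-1}d_k$ is integral. The same is true of its quotient by the ideal generated by the $\ell_k$ with $k\ge3$, which is a Lie model. Lemma \ref{unicidad} gives the first assertion.

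For the converse we may pass to this quotient and assume that the model is a Lie model. In dimension one it has generators $a,b,x$ of unshifted degrees $-1,-1,0$, and its degree zero part is $\bq x$. So the isomorphism of Lemma \ref{unicidad} with the model of \cite{BFMT} is the identity in this dimension. Up to orientation, the model is therefore the Lawrence--Sullivan interval \cite{LS},
$$
dx=\ad_xb+\sum_{i\ge0}\frac{B_i}{i!}\ad_x^i(b-a).
$$
The element $\ad_x^{p-1}a$ spans the integral Lie polynomials of its multidegree, and $p$ divides the denominator of $B_{p-1}$ by the von Staudt--Clausen theorem. Hence $p\mid M_{p-1}$. Since $M_{p-1}^{\lfloor j/(p-1)\rfloor}$ divides $M_j$, the result follows.
\end{proof}

\section{Maurer--Cartan elements and realization over the integers}\label{realizacion}

The retractions of \cite{BFMT,Ge2} are induced by a transferred $L_\infty$-morphism, whose construction uses division by integers. We first give a deformation which uses no division.

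An \emph{MC-complex} is a complex of abelian groups $(A,d)$ with a complete filtration by subcomplexes $A=\Phi^1\supset\Phi^2\supset\cdots$ and a map of sets $R$ from elements of degree $0$ to elements of degree $-1$. Writing $\Omega(x)=dx+R(x)$, we require:
\begin{enumerate}
\item[(M1)] if $x-y\in\Phi^m$, then $R(x)-R(y)\in\Phi^{m+1}$;
\item[(M2)] if $\Omega(x)\in\Phi^m$, then $d\,\Omega(x)\in\Phi^{m+1}$.
\end{enumerate}
The set of zeros of $\Omega$ is denoted by $\mc(A)$. Morphisms are filtered chain maps commuting with $R$.

If $A_\bullet$ is a simplicial MC-complex and $X$ is a finite simplicial set, the simplicial maps $X\to A_\bullet$ form an MC-complex $A(X)$, and $\mc(A(X))=\Hom(X,\mc(A_\bullet))$. A \emph{contraction} of $A_\bullet$ onto $C^*(\Delta^\bullet)\otimes M$, where $M$ is a filtered complex, consists of simplicial filtered chain maps $\iota$, $\rho$ and a simplicial filtered operator $K$ on $A_\bullet$ with
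$$
\rho\iota=\id,\qquad dK+Kd=\id-\iota\rho,\qquad K^2=0,\qquad K\iota=0.
$$
It induces a natural contraction of $A(X)$ onto $C^*(X)\otimes M$. Let $j_0,j_1\colon X\to X\times\Delta^1$ be the two ends, and let $q\colon X\times\Delta^1\to X$ be the projection.

\begin{theorem}\label{deformacion}
Let $A_\bullet$ be a simplicial MC-complex with such a contraction. Suppose there are additive maps $H\colon A(X)\to A(X\times\Delta^1)$ of degree $0$, natural in $X$, with $j_0^*H=\id$ and $j_1^*H=0$. Then $\mc(A_\bullet)$ is a Kan complex, and $\mc(A_\bullet)\cap\ker K$ is a strong deformation retract of it. The deformation is natural in all the data.
\end{theorem}

The maps $H$ need not commute with $d$. The proof uses Kuranishi's fixed point argument, as in \cite{Ge,Ba}.

\begin{lemma}\label{kuranishi}
Let $\kappa$ be a filtered additive operator of degree $1$ on an MC-complex $A$, and let $\pi=\id-d\kappa-\kappa d$. For each $u$ of degree $0$, the equation $x=u-\kappa R(x)$ has a unique solution $x=x_\kappa(u)$. Moreover:
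\begin{enumerate}
\item[(a)] if $du+\pi R(x)=0$, then $x\in\mc(A)$;
\item[(b)] every $y\in\mc(A)$ equals $x_\kappa(\pi y+d\kappa y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence and uniqueness follow from (M1) and completeness. We have
$$
\Omega(x)=du+R(x)-d\kappa R(x)=du+\pi R(x)+\kappa d\,\Omega(x).
$$
In case (a) this reads $\Omega(x)=\kappa d\,\Omega(x)$, so by (M2) $\Omega(x)$ lies in every $\Phi^m$. For (b), substitute $dy=-R(y)$ in $y=\pi y+d\kappa y+\kappa dy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformacion}]
For a vertex $v$ of $\Delta^n\times\Delta^1$ put $\bar v=j_0q(v)$. The prism operator
$$
(v_0,\dots,v_r)\mapsto\sum_i(-1)^i(\bar v_0,\dots,\bar v_i,v_i,\dots,v_r)
$$
has a signed transpose $\sigma$ on normalized cochains, natural in $[n]$, with
$$
d\sigma+\sigma d=\id-q^*j_0^*,\qquad j_0^*\sigma=0,\qquad\sigma q^*=0.
$$
On $A(\Delta^n\times\Delta^1)$ take $\kappa=K+\iota\sigma\rho$, for which $\pi=q^*\iota\rho j_0^*$. Given $x\in\mc(A(\Delta^n))$, define $\widetilde x$ as the solution of
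\begin{equation}\label{homotopia}
\widetilde x=u-(K+\iota\sigma\rho)R(\widetilde x),\qquad u=q^*\iota\rho x+dHKx.
\end{equation}
Applying $j_0^*$ gives $j_0^*\widetilde x=\iota\rho x+dKx-KR(j_0^*\widetilde x)$. Hence $j_0^*\widetilde x=x$, by Lemma \ref{kuranishi}(b) for the operator $K$. It follows that
$$
du+\pi R(\widetilde x)=q^*\iota\rho\big(dx+R(x)\big)=0,
$$
and $\widetilde x$ is a Maurer--Cartan element by Lemma \ref{kuranishi}(a).

Applying $j_1^*$ to (\ref{homotopia}) shows that $j_1^*\widetilde x$ lies in the sum of the images of $\iota$ and $K$. So $Kj_1^*\widetilde x=0$. If $Kx=0$, then $x=\iota\rho x-KR(x)$, and $q^*x$ solves (\ref{homotopia}) because $\sigma q^*=0$. In that case $\widetilde x=q^*x$. By uniqueness, $x\mapsto\widetilde x$ commutes with simplicial operators and with morphisms of the data. It is the required map $\mc(A_\bullet)\to\mc(A_\bullet)^{\Delta^1}$.

Now let $X\subset\Delta^n$ be the horn formed by the proper faces containing a vertex $v\colon\Delta^0\to X$, and let $y\in\mc(A(X))$. Coning off to $v$ defines operators $\sigma'$ on $C^*(\Delta^n)$ and $C^*(X)$ which commute with restriction. They satisfy $d\sigma'+\sigma'd=\id-\varepsilon^*v^*$, where $\varepsilon$ denotes the map to $\Delta^0$. Take $\kappa=K+\iota\sigma'\rho$, for which $\pi=\varepsilon^*\iota\rho v^*$.

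Simplicial abelian groups are Kan complexes, so $\kappa y$ extends to some $z\in A(\Delta^n)$. Put $u=\varepsilon^*\iota\rho v^*y+dz$ and $x=x_\kappa(u)$. By Lemma \ref{kuranishi}(b), $x$ restricts to $y$. Then $du+\pi R(x)=\varepsilon^*\iota\rho v^*\Omega(y)=0$, so $x$ is a Maurer--Cartan element which fills the horn.
\end{proof}

We next construct $\bsu_\bullet$ as the Chevalley--Eilenberg algebra of $\lasu_\bullet$. Let $U^k(V)$ be the part of total length $k$ in $S^{\ge1}\lib(V)$. The group $U^k(V^n)$ is free of finite rank. Define $\cU_n$ by
$$
\cU_n^{(w)}=\prod_{j\ge0}\Lambda_j\otimes U^{w+j}(V^n).
$$
It carries the reduced unshuffle coproduct and the differential
$$
Q(x_1\cdots x_m)=\sum_{I\ne\emptyset}\pm\,\ell_{|I|}(x_I)\,x_{I^c},
$$
where $\ell_1$ is the differential $d$ of $\lasu_n$. As $Q$ does not decrease length, transposition makes
$$
\bsu_n=\Lambda\otimes\bigoplus_{k\ge1}\bsu_n^k,\qquad \bsu_n^k=\Hom\big(U^k(V^n),\bz\big),
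$$
a commutative differential graded algebra without unit, simplicial in $n$. For $L$ of Lazard type put
$$
\bsu_n\cotimes L=\prod_{k\ge1}\bsu^k_n\otimes L^{(k)}.
$$
Its elements are the filtered, weight preserving, $\Lambda$-linear maps $f\colon\cU_n\to L$. It is an $L_\infty$-algebra for the convolution brackets and the differential $df=\ell_1f-(-1)^{|f|}fQ$. For $f$ of degree $0$ and $r\ge2$ define
$$
R_r(f)(x_1\cdots x_m)=\sum\pm\,\ell_r\big(f(x_{I_1}),\dots,f(x_{I_r})\big),
$$
summing over the unordered partitions of $\{1,\dots,m\}$ into $r$ nonempty blocks. This is well defined on $S^m$. Indeed, if $x_1=x_2$ is odd, the terms exchanged by the transposition $(12)$ cancel, and those fixed by it vanish.

We have $r!\,R_r(f)=\ell_r(f,\dots,f)$. So, with $R=\sum_{r\ge2}R_r$, the equation $df+R(f)=0$ is the usual Maurer--Cartan equation written without denominators. It defines $\mc(\bsu_n\cotimes L)$. Finally set
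$$
\Phi^m=\{f,\ f(U^k(V^n))\subset G^{m-k}\text{ for all }k\},\qquad\text{with $G^j=L$ for $j\le0$.}
$$

\begin{lemma}\label{formas}
The algebra $\bsu_\bullet$ has a simplicial contraction onto $C^*(\Delta^\bullet;\Lambda)$. Together with the induced contraction onto $C^*(\Delta^\bullet)\otimes L^{(1)}$, the simplicial complex $\bsu_\bullet\cotimes L$ satisfies the hypotheses of Theorem \ref{deformacion}, naturally in $L$. Moreover, $Kf=0$ if and only if $f$ vanishes on all products $x_1\cdots x_m$ with $m\ge2$.
\end{lemma}

\begin{proof}
The filtration $\Phi$ is complete, and $\Phi^1$ is everything. A continuous, $\Lambda$-linear, weight preserving operator on $\cU_n$ sends $U^k$ into $\prod_j\Lambda_j\otimes U^{k+j}$. Since $\Lambda_jG^{m-k-j}\subset G^{m-k}$, its transpose preserves $\Phi$. In particular $d$ does. In $R_r(f)(x_1\cdots x_m)$ every $x_{I_i}$ is shorter than $x_1\cdots x_m$, and the $G^j$ are ideals. This gives (M1).

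For (M2), let $R'_r(g;f)$ be given by the sum of the terms
$$\pm\,\ell_{r+1}\big(g(x_{I_0}),f(x_{I_1}),\dots,f(x_{I_r})\big)$$
over the partitions with one marked block $I_0$ and $r$ unordered blocks. Thus $r!\,R'_r(g;f)=\ell_{r+1}(g,f,\dots,f)$. With $R_1=d$, we claim that
$$
dR_m(f)+\sum_{r=1}^{m-1}R'_r\big(R_{m-r}(f);f\big)=0,\qquad m\ge1.
$$
Multiplied by $m!$, this is (\ref{jacobi}) for $(f,\dots,f)$. So it holds when $L$ is torsion free. In general, choose a weight graded complex $W$ of free abelian groups which surjects onto $L$. Complete $\Lambda\otimes\lib(W)$ as in (\ref{completado}), using weight in place of length. This is a torsion free algebra of Lazard type mapping onto $L$. Since the $U^k(V^n)$ are free, $f$ lifts to it, and the claim follows.

Summing over $m$ gives the Bianchi identity $d\,\Omega(f)=-\sum_{r\ge1}R'_r(\Omega(f);f)$. This implies (M2), by the argument used for (M1).

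The contraction is the standard one for the bar construction of a free algebra (compare \cite[\S6.5]{LV}). Let $Y\subset\cU_n$ be the closed span of the products with at least two factors. By (\ref{libre}),
$$
\cU_n=(\Lambda\otimes V^n)\oplus\ell(Y)\oplus Y.
$$
The projection $P$ onto the first summand is a chain map. Define $\chi(\ell y)=y$ for $y\in Y$, and let $\chi$ vanish on the other two summands. Then $\chi^2=0$ and $P\chi=0$.

For $y\in Y$ we have $Qy-\ell y\in Y$, and hence $\chi Qy=y$. So the chain map $\id-Q\chi-\chi Q$ vanishes on $Y$, and therefore on $Y+QY=\ker P$. It thus equals $JP$ for a chain map $J$, and $PJ=\id$ because $P\chi=0$. All these maps are cosimplicial. Their transposes
$$
\iota=P^*,\qquad\rho=J^*,\qquad Kf=(-1)^{|f|}f\chi
$$
give the contractions of $\bsu_\bullet$ and of $\bsu_\bullet\cotimes L$, where $L^{(1)}$ is filtered by $\Phi^m=G^{m-1}$. The image of $\chi$ is $Y$, which proves the last assertion of the lemma.

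It remains to define $H$. For $t\colon[m]\to[1]$, let $\eta_t$ be the graded endomorphism of $V^m$ which fixes the simplices on which $t$ vanishes and kills the others. For $\theta\colon[m']\to[m]$ we have $\eta_t\theta_*=\theta_*\eta_{t\theta}$. Given a simplicial map $f\colon X\to\bsu_\bullet\cotimes L$ and an $m$-simplex $(s,t)$ of $X\times\Delta^1$, put
$$
(Hf)(s,t)=f(s)\circ U^k(\eta_t)\quad\text{on }U^k(V^m).
$$
This is simplicial by the identity above. For the two constant maps $t$, $\eta_t$ is $\id$ and $0$ respectively, and so is $U^k(\eta_t)$. Hence $j_0^*H=\id$ and $j_1^*H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{principal}]
(i) By Lemma \ref{formas}, an element $f$ of degree $0$ with $Kf=0$ is a filtered, weight preserving, $\Lambda$-linear map $\lasu_n\to L$. On $x_1\cdots x_m$, $m\ge1$, its Maurer--Cartan equation reads
$$
\ell_m(fx_1,\dots,fx_m)-f\ell_m(x_1,\dots,x_m)=0.
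$$
So $f\in\gamma_n(L)$ if and only if $f$ is a morphism.

(ii) Apply Theorem \ref{deformacion} and Lemma \ref{formas}. The homotopy is (\ref{homotopia}), and $\langle L\rangle$ is a Kan complex because it is a retract of one.

(iv) Let $L$ be as in Example \ref{ejemplos}(0). By (\ref{ecuacion}), $\langle L\rangle$ is the simplicial set of filtered morphisms into $\g$ from our rational model. By \cite[\S2]{RNV}, Getzler's nerve is naturally the simplicial set of filtered morphisms into $\g$ from another rational model. Lemma \ref{unicidad} identifies the two.

With $R(x)=\sum_{k\ge2}\ell_k(x,\dots,x)/k!$ and the filtration induced by $\g$, $\asu_\bullet\cotimes\g$ is a simplicial MC-complex. Dupont's operators form a contraction in our sense \cite[\S3]{Ge}, and Getzler's nerve is by definition $\mc\cap\ker K$ for this contraction. Theorem \ref{deformacion} applies with $H\omega=(1-t)\,q^*\omega$, where $t$ is the coordinate of $\Delta^1$.

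(iii) We use equation (\ref{ecuacion}). Each $\alpha_k$ is a combination of terms $e\otimes T$, where $T$ is a tree with $r\le k-1$ vertices and $e\in\cE(k)$ has degree $r-1\le k-2$. If $x$ vanishes on simplices of dimension less than $n$, then $\alpha_k(x)$ vanishes on those of dimension less than $kn-k+2$.

Let $n\ge2$. Then $kn-k+2\ge n+2$, so for such $x$ on $\Delta^n$ and $\Delta^{n+1}$ the equation is $Dx=0$. These simplices determine the group $\pi_n$ of a Kan complex. They are the same as in the Dold--Kan simplicial abelian group of degree zero cycles in $C^*(\Delta^\bullet)\otimes L^{(1)}$. Hence $\pi_n(\langle L\rangle,0)\cong H_n(L^{(1)})$.

Let $n=1$. By the same estimate, the loops at $0$ are the cycles of degree $1$ in $L^{(1)}$. On $\Delta^2$, only binary trees with all inputs of dimension one contribute to $\alpha_h(x)$. So a $2$-simplex with vertices $0$ consists of three such cycles $y_{ij}$ and an element $z$ of degree $2$ with
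\begin{equation}\label{triangulo}
y_{01}+y_{12}-y_{02}+\Psi(y_{01},y_{12},y_{02})=\pm\,\ell_1z.
\end{equation}
Here $\Psi$ is a universal series of iterated brackets $\ell_2$, whose terms of length $k\ge2$ have coefficients in $\Lambda_{k-1}$.

Degenerate simplices show that $\Psi(y,0,y)=0$. Replacing $y$ by $y'$ one occurrence at a time, we get $\Psi(y,0,y')=\Theta(y-y')$. The operator $\Theta$ is a convergent sum, with coefficients in $\Lambda_{\ge1}$, of composites of maps $\ell_2(c,-)$ with $c$ a cycle of degree $1$. It is a chain map which raises the filtration, so $\id+\Theta$ is an automorphism of the complex $L^{(1)}$. By (\ref{triangulo}), the loops $y$ and $y'$ are homotopic if and only if $(\id+\Theta)(y-y')$ is a boundary, that is, if and only if $y-y'$ is one. Hence $\pi_1(\langle L\rangle,0)=H_1(L^{(1)})$ as a set.

The product is obtained by taking $z=0$ in (\ref{triangulo}) and solving for $y_{02}$ by iteration. This yields a universal series in $\ell_2$ with coefficients in $\Lambda$. To identify it as a Lie series, evaluate it on the free nilpotent Lie algebras over $\bq$ on two generators. For these, the isomorphism in (iv) is the identity on edges, since vertices are sent to $0$ and $\ell_2(y,y)=0$. In Getzler's nerve the third edge of a triangle is the Baker--Campbell--Hausdorff product of the other two \cite[\S5]{RNV}. So our series is the Baker--Campbell--Hausdorff series for the bracket $h\ell_2$.
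\end{proof}

\end{document}
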